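\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\pr}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bc}[1]{[\![#1]\!]}
\newcommand{\pmx}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}

\begin{document}
\title{Dispersive extensions of cotangent universal hierarchy:\\
classification of two-field Poisson pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, to all orders and up to Miura transformations, the dispersive
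deformations of the two (2+1)-dimensional two-field Poisson pencils of
Sergyeyev and Szablikowski. The extensions known so far involve two
constants. For the basic pencil we obtain a triangular family with ten
constants and two functional parameters, and a non-triangular family with
five constants and one functional parameter, and we prove that there is
nothing else. Every deformation carries an infinite bi-Hamiltonian hierarchy.
\end{abstract}

\section*{Introduction}

The universal hierarchy \cite{mas} has a (2+1)-dimensional version whose best
known member is the Pavlov equation \cite{pav}
\begin{equation}\label{pav}
u_t=\pr_x^{-1}u_{yy}-uu_y+u_x\pr_x^{-1}u_y .
\end{equation}
Developing the work of Ovsienko and Roger \cite{or}, Sergyeyev and
Szablikowski \cite{ss} embedded it into the centrally extended
{\em cotangent universal hierarchy}, where $u$ acquires a partner $v$. They
showed that this hierarchy is bi-Hamiltonian, and remains so when a dispersive
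Gelfand--Fuchs term is added to one of the Poisson tensors. Szablikowski
\cite{sz} later allowed such a term in both tensors, which gives two constants
for a fixed dispersionless limit. These extensions are {\em triangular}: they
change only the bracket of $v$ with itself, by terms free of $v$. The
Lagrangian deformations of related cotangent systems found in \cite{bkmv}
likewise leave the equation for $u$ intact. One would like to know which
other dispersive terms are possible, and whether the triangular shape is
forced.

The existing deformation theory does not answer this. It is complete for
semisimple pencils in one space variable \cite{dlz,cps}, whereas our pencil
has two space variables and is not semisimple. Non-semisimple pencils in one
variable were studied at low orders in \cite{dls}. In several variables there
are all-order results for a single scalar bracket \cite{ccs,ccs2,cas3}, and
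computations up to degree three for a single two-component bracket
\cite{cas}. We know of no earlier all-order classification for a pencil in two
space variables.

We treat the parameter $\la$ of the pencil as a coordinate on the projective
line. At finite $\la$ a deformation has just two invariants, which are
polynomials in $\la$. At $\la=\infty$ the pencil degenerates, and further
invariants appear. They obey a functional equation that can be solved
completely. A factorization in the Miura group then glues the two descriptions
together.

The outcome is Theorem~\ref{t1}, a full list of the deformations of the pencil
from \cite[Example 1]{ss}. The triangular ones depend on ten constants and two
odd series in $\pr_y$. When the constant $c$ of that example vanishes there is
a second family, with five constants and one odd series, which no Miura
transformation makes triangular. Theorem~\ref{t2} gives the list for the other
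two-field pencil of \cite{ss}. In Section~\ref{hier} we attach a commuting
bi-Hamiltonian hierarchy to every deformation. Throughout, deformations are
formal series and equivalences are local. Reductions with more than two fields
are not considered.

The simplest non-triangular system is as follows. Define $w$ by $v=w-ww_y$,
and put $b=1-w_y$, $r=\pr_x^{-1}w_y$. Then, with $\pi_1$ from \eqref{pi} below,
\begin{equation}\label{new}
\pmx{u\\ v}_t=\pi_1\,dH,\qquad H=\int (bu+r_y)(br+wr_y)\,dxdy
\end{equation}
is bi-Hamiltonian. Its $u$-component involves $v$, and becomes \eqref{pav} in
the dispersionless limit.

\section{Poisson pencils: definitions and some known results}

The reduction in \cite[Example 1]{ss} has the Lax operator $\bl=(U,V)$, where
\[
U=\la+u,\qquad V=c\la+v
\]
and $c$ is a constant. If we omit the dispersion and rescale $y$ so that the
constant $\alpha$ of \cite{ss} equals $1$, its Poisson tensors are
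\begin{equation}\label{pi}
\pi_0=\pmx{0&\pr_x\\ \pr_x&-2c\pr_x},\qquad
\pi_1=\pmx{0&\pr_y-u\pr_x+u_x\\ \pr_y-u\pr_x-2u_x&2v\pr_x+v_x}.
\end{equation}

We write multivectors in terms of odd variables $\eta,\theta$ conjugate to
$u,v$, as in \cite[Section 2]{ccs}. Let $\cA$ be the algebra of polynomials in
$\eta,\theta$ and the derivatives of $u,v,\eta,\theta$, with coefficients
smooth in $(u,v)$ on a disc centred at the origin. The local multivectors form
the space $\cF=\cA/(\pr_x\cA+\pr_y\cA+\Rm)$, and $\int f$ is the class of $f$.
The {\em degree} is the total number of derivatives. The Schouten bracket with
a bivector $P$ is $[P,\int f]=\int D_Pf$, where $D_P$ is the odd derivation
that commutes with $\pr_x,\pr_y$ and satisfies
\[
D_Pu=\frac{\delta P}{\delta\eta},\quad D_Pv=\frac{\delta P}{\delta\theta},\quad
D_P\eta=\frac{\delta P}{\delta u},\quad D_P\theta=\frac{\delta P}{\delta v}.
\]
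We use the known fact \cite[Section 2]{ccs} that the sequence
\begin{equation}\label{res}
0\to\cA/\Rm\to(\cA/\Rm)^2\to\cA/\Rm\to\cF\to0,
\end{equation}
with the maps $f\mapsto(-f_y,f_x)$ and $(f,g)\mapsto f_x+g_y$, is exact. The
pencil $\pi_1-\la\pi_0$ corresponds to
\begin{equation}\label{P}
P_\la=\int\bigl(\eta(\theta_y-U\theta_x+U_x\theta)+V\theta\theta_x\bigr).
\end{equation}

Put $z=1/\la$ and
\[
R_+=\Rm[\la],\qquad R_-=\Rm\bc{z},\qquad K=\Rm(\!(z)\!)=R_+\oplus zR_- .
\]
A formal sum of multivectors of increasing degree is said to be over $R_+$,
$R_-$ or $K$ if each of its terms is, respectively, a polynomial in $\la$, a
power series in $z$ or a Laurent series in $z$. Objects over $R_-$ are called
{\em regular}. The {\em Miura group} $G(R)$ consists of the exponentials of
vector fields of positive degree over $R$, that is, of the substitutions which
add terms of positive degree to $u$ and $v$. Splitting the lowest term of the
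logarithm and proceeding by degree, we obtain the Birkhoff-type factorization
\begin{equation}\label{bir}
G(K)=G(R_-)\,G(R_+),\qquad G(R_-)\cap G(R_+)=G(\Rm).
\end{equation}

A {\em deformation over $R$} of a Poisson bivector of degree one is a Poisson
bivector over $R$ that differs from it by terms of degree at least two. A
{\em deformed pencil} is a deformation $Q=Q_1-\la Q_0$ of $P_\la$ with
$Q_0,Q_1$ independent of $\la$. Equivalently, $Q$ is over $R_+$ and $zQ$ is
regular. Our problem is to classify the deformed pencils under $G(\Rm)$.

\section{Two-cocycles and deformations at finite $\la$}\label{fin}

In this section $R$ is $R_+$ or $K$. Working over $\Rm[\la]$ is a familiar
device in the one-dimensional theory \cite{lz,cps}. For $D=D_{P_\la}$ we have
\[
\begin{aligned}
Du&=\theta_y-U\theta_x+U_x\theta,& D\theta&=\theta\theta_x,\\
Dv&=\eta_y-U\eta_x-2U_x\eta+2V\theta_x+V_x\theta,\quad&
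D\eta&=\theta\eta_x+2\theta_x\eta .
\end{aligned}
\]
This has the form of a BRST differential, so we can use the method of
contractible pairs and descent \cite{bbh}, followed by the weight argument of
Gelfand and Fuchs \cite{fuks}.

By induction on $j$, the generators $\pr_x^i\pr_y^{j+1}\theta$ and
$\pr_x^i\pr_y^{j+1}\eta$ can be replaced by $\pr_x^i\pr_y^jDu$ and
$\pr_x^i\pr_y^jDv$. This change and its inverse are polynomial in $\la$. Then
$\cA$ becomes the tensor product of the de Rham complex of the jet space of
$(u,v)$ and the subcomplex $\Lambda$ generated by all
$\pr_x^i\theta,\pr_x^i\eta$. By the Poincar\'e lemma, the projection
$\cA\to\Lambda$ that kills $u,v,Du,Dv$ and their derivatives induces an
isomorphism in cohomology.

On $\Lambda$ the anticommutator of $D$ and $\pr/\pr\theta_x$ multiplies
$\pr_x^i\theta$ by $i-1$ and $\pr_x^i\eta$ by $i+2$. Only the monomials of total
weight zero can therefore contribute. These are $1$, $\theta_x$,
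$\theta\theta_{xx}=D\theta_x$, and the Godbillon--Vey cocycle
\[
\omega=\theta\theta_x\theta_{xx}.
\]
Hence the cohomology of $\cA$ modulo constants is $R\,\omega$.

Let $\iota$ be the odd derivation $\pr_x^i\theta\mapsto\pr_x^iU$. On
polynomials in the $\pr_x^i\theta$ we have $D\iota+\iota D=\pr_y$. Thus
$\phi=\theta_x\theta_{xx}$, $\psi=\iota\omega$ and $\chi=\iota\phi$ satisfy
\begin{equation}\label{desc}
D\phi=\pr_x\omega,\qquad D\psi=\pr_y\omega,\qquad D\chi=\pr_y\phi-\pr_x\psi .
\end{equation}
The first page of the spectral sequence of the resolution \eqref{res} consists
of four copies of $R\,\omega$. It degenerates because $\pr_x$ and $\pr_y$ raise
the degree, and \eqref{desc} identifies the resulting classes. The cohomology of
$[P_\la,\cdot]$ in vector fields and bivectors is thus
\begin{equation}\label{H}
\textstyle H^1=R\int\chi,\qquad H^2=R\int\phi\oplus R\int\psi ,
\end{equation}
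and it lies entirely in degree three. In that degree the rank of $H^2$ agrees
with Casati's computation \cite{cas,cas2} for the Lie--Poisson bracket of
planar vector fields, which is $\pi_1$ in the variables $(v,uv)$.

For $\beta,\gamma\in R$ put
\[
P^{\beta,\gamma}=P_\la+\int\bigl(\beta\phi+\gamma(\psi-\la\phi)\bigr).
\]
This bivector is Poisson, because multivectors that depend only on $u$ and
$\theta$ commute with each other. Two deformations that agree below some degree
differ in that degree by a cocycle, and a coboundary can be removed by a Miura
transformation. Moreover, if two equivalent deformations have no terms of
degree two, then the degree one part of the generating field preserves $P_\la$,
so their terms of degree three are cohomologous. Together with \eqref{H} this
proves the following.

\medskip\noindent
(A) {\em Every deformation of $P_\la$ over $R$ is $G(R)$-equivalent to
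$P^{\beta,\gamma}$ for exactly one pair $(\beta,\gamma)\in R^2$.}
\medskip

We call $\beta,\gamma$ the invariants of the deformation. Over $K$ they have a
second description. Substitution shows that the point transformation
\[
\tilde U=1/U,\qquad \tilde V=UV,\qquad \theta=U\tilde\theta,\qquad
\eta=V\tilde\theta-U^{-2}\tilde\eta
\]
turns \eqref{P} into the same expression with $x$ and $y$ interchanged:
\[
P_\la=\int\bigl(\tilde\eta(\tilde\theta_x-\tilde U\tilde\theta_y
+\tilde U_y\tilde\theta)+\tilde V\tilde\theta\tilde\theta_y\bigr).
\]
Let $\tilde\omega,\tilde\phi,\tilde\psi,\tilde\chi$ be the corresponding
densities. The projection onto $\Lambda$ sends $U,\theta_y,\theta_{yy}$ to
$\la,\la\theta_x,\la^2\theta_{xx}$. It therefore sends
$\tilde\omega=U^{-3}\theta\theta_y\theta_{yy}$ to $\omega$, and these two
cocycles are cohomologous. Comparing \eqref{desc} with its mirror image, we
find that in cohomology
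\begin{equation}\label{mir}
\textstyle\int\phi\sim\int\tilde\psi,\qquad \int\psi\sim\int\tilde\phi,\qquad
\int\chi\sim-\int\tilde\chi .
\end{equation}

\section{Affine Poisson structures at $\la=\infty$}\label{aff}

Define $\hat u,\hat v$ and their conjugates by
\begin{equation}\label{hat}
\tilde U=z-z^2\hat u,\quad \tilde V=c\la^2+\la\hat v,\quad
\tilde\eta=-\la^2\hat\eta,\quad \tilde\theta=z\hat\theta .
\end{equation}
Then $\hat u=u/(1+zu)$ and $\hat v=v+cu+zuv$, so this change of variables and
its inverse are regular. In this section and the next we use these variables
and omit the hats.

Let $\Theta$ be the algebra generated by all $\pr_y^j\theta,\pr_y^j\eta$, and let
$\kappa\colon\Theta\to\cA$ be the odd derivation
$\pr_y^j\theta\mapsto\pr_y^ju$, $\pr_y^j\eta\mapsto\pr_y^jv$. We call a bivector
{\em affine} if it has the form
\[
\int(\eta\theta_x-\nu-\kappa\mu)
\]
with $\nu$ quadratic and $\mu$ cubic in $\Theta$. By \eqref{mir},
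$-zP^{\beta,\gamma}$ is $G(K)$-equivalent to
$-zP_\la-z\int((\beta-\la\gamma)\tilde\psi+\gamma\tilde\phi)$. In the variables
\eqref{hat} this is the affine bivector $\Pi^{m,n}$ with
\begin{gather}
\mu=z^2\eta\theta\theta_y+m\,\theta\theta_y\theta_{yy},\qquad
\nu=z\eta\theta_y+cz\,\theta\theta_y+n\,\theta_y\theta_{yy},\label{model}\\
m=z^4\gamma-z^5\beta,\qquad n=z^4\beta .\label{mn}
\end{gather}
In particular, $\Pi^{0,0}=-zP_\la$.

Write $k$ for the symbol of $\pr_y$, and $\bar f(k)=f(-k)$. Let $L(R)$ be the
group of $2\times2$ matrices $g$ with entries in $R\bc{k}$ such that
\[
g(0)=1,\qquad \bar g^{\,T}\pmx{0&1\\1&0}g=\pmx{0&1\\1&0}.
\]
Applying $g(\pr_y)$ to both columns $(u,v)^T$ and $(\theta,\eta)^T$ is a Miura
transformation. It preserves $\int\eta\theta_x$ and $\int\eta\theta_y$, and it
acts on $\mu$ and $\nu$ by substitution. We denote the result by a subscript, so
that $(\Pi_g)_h=\Pi_{gh}$.

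\medskip\noindent
(B) {\em Let $R$ be $R_-$ or $K$. Every deformation of $\Pi^{0,0}$ over $R$ is
$G(R)$-equivalent to an affine one. Two affine deformations are
$G(R)$-equivalent if and only if they are related by an element of $L(R)$.}
\medskip

To prove this we first compute the cohomology of $\int\eta\theta_x$, in the
manner of \cite{get,ccs}. Its derivation is $D_0u=\theta_x$, $D_0v=\eta_x$,
$D_0\theta=D_0\eta=0$. By the Poincar\'e lemma the cohomology of $\cA$ is
$\Theta$. There $\pr_x$ acts as zero, and $\pr_y$ is injective modulo constants.
Since $D_0\kappa\tau=\pr_x\tau$, the resolution \eqref{res} shows that the
cohomology of $\cF$ is represented by the span $\cT$ of all $\int\tau$ and
$\int\kappa\tau$ with $\tau\in\Theta$. As $D_0$ raises the number of
$x$-derivatives by one, $\cT$ is exactly the space of cocycles without
$x$-derivatives. Hence $\cT$ is a subalgebra, and $\cF/\cT$ is acyclic. Now
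$\Pi^{0,0}-\int\eta\theta_x$ lies in $z\cT[z]$. Successive approximation in $z$
shows that $\cF/\cT$ is also acyclic for $[\Pi^{0,0},\cdot]$, over $R_-$ and
hence over $K$.

The rest is the argument of Goldman and Millson \cite{gm}. If a deformation is
affine below some degree, then by the Jacobi identity its next term is a
cocycle modulo $\cT$. That term is a coboundary modulo $\cT$, so a Miura
transformation moves it into $\cT$. Next, suppose that $e^Y$ maps an affine
deformation $\Pi$ to an affine one. The lowest term of $Y$ is a cocycle modulo
$\cT$, so it equals $X+[\Pi^{0,0},H]$ with $X\in\cT$. Then
$e^{-X}e^Ye^{-[\Pi,H]}$ again maps $\Pi$ to an affine deformation, and it starts
in a higher degree. Iterating, we can take $Y\in\cT$. The vector fields of
positive degree in $\cT$ are the $\int\kappa\tau$ with $\tau$ quadratic, and
these form the Lie algebra of $L(R)$. This proves (B).

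\section{Regular deformations and their functional parameters}\label{reg}

By (A) and (B), every regular deformation of $\Pi^{0,0}$ is
$G(R_-)$-equivalent to a regular bivector $\Pi^{m,n}_g$, where $g\in L(K)$ and
$m,n\in K$ are uniquely determined by the deformation. The matrix $g$ is not
unique. We now find all $g$ for which $\Pi^{m,n}_g$ is regular, and decide which
of them give equivalent results.

The Gauss decomposition of $g$ reads
\[
g=\lo(C)\pmx{A&0\\0&1/\bar A}\up(F),\qquad
\lo(C)=\pmx{1&0\\C&1},\quad \up(F)=\pmx{1&F\\0&1},
\]
where $C,F$ are odd in $k$ and $A(0)=1$. Thus $\theta$ and $\eta$ are replaced by
\[
\bth=A\xi,\qquad \bet=\eta/\bar A+C\bth,\qquad\text{where }\xi=\theta+F\eta .
\]
The class of $\mu$ modulo $\pr_y\Theta$, or equivalently $\int\kappa\mu$, is
encoded by its antisymmetrized symbol. This is a $2\times2\times2$ tensor
depending on $k_1,k_2,k_3$, with $k_1+k_2+k_3=0$. A subscript $i$ on $A,F,C$ and
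similar series means evaluation at $k_i$, and on the odd variables it also marks
the $i$th tensor factor. Put
\[
W=(k_2-k_1)(k_3-k_1)(k_3-k_2),\qquad
\Sigma(C)=\sum_{\rm cyc}(k_3-k_2)C(k_1).
\]
The symbol of $\mu_g$ is
\begin{equation}\label{sym}
\begin{split}
\mu_g&=z^2\sum_{\rm cyc}(k_3-k_2)\bet_1\bth_2\bth_3+mW\bth_1\bth_2\bth_3\\
&=f_1\eta_1\xi_2\xi_3+f_2\xi_1\eta_2\xi_3+f_3\xi_1\xi_2\eta_3+f_0\xi_1\xi_2\xi_3,
\end{split}
\end{equation}
where
\[
f_1=z^2(k_3-k_2)A_2A_3/\bar A_1,\qquad f_0=A_1A_2A_3\bigl(z^2\Sigma(C)+mW\bigr),
\]
and $f_2,f_3$ are the cyclic shifts of $f_1$. At $(k_1,k_2,k_3)=(k,0,-k)$ the
coefficient of $\eta_2$ in \eqref{sym} is $2kz^2E$, where
\begin{equation}\label{E}
E=\bth(k)\otimes\bth(-k)=N\,(\theta+F\eta)\otimes(\theta-F\eta),\qquad N=A\bar A .
\end{equation}
The symbol of $\nu_g-z\eta\theta_y$ is $2k(nk^2-cz)E$.

We need two properties of $\Sigma$. First, $\Sigma(C)$ is even under
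$k_i\mapsto-k_i$, while $W$ is odd. Second, the kernel of $\Sigma$ on odd Laurent
series is spanned by $k$ and $k^3$. Indeed, $\Sigma(k)=\Sigma(k^3)=0$, and for any
other odd integer $j$ the homogeneous function $\Sigma(k^j)$ takes the nonzero
value $4\cdot2^j-3^j-5$ at $(1,2,-3)$.

If $\mu_g=\mu$, then \eqref{E} gives $F=0$, the coefficient $f_1$ gives
$A=e^{tk}$, and $f_0$ gives $\Sigma(C)=0$. Such matrices preserve $\nu$ as well.
So the stabilizer of $\Pi^{m,n}$ in $L(K)$ is
\[
S=\{e^{tk}\lo(\rho):\ t\in K,\ \rho\in Kk+Kk^3\}.
\]

Now assume that $\Pi_g^{m,n}$ is regular. We may multiply $g$ by $S$ on the left
and by $L(R_-)$ on the right. Factorizing as in \eqref{bir}, we arrange that
$g\in L(R_+)$ and that $g=1$ at $\la=0$. We regard $A,F,C$ as power series in
$\la$, and products of their values as power series in $\la$ over the field of
fractions of $\Rm\bc{k_1,k_2}$. If $z^s$ times such a series is regular, then the
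series is a polynomial in $\la$ of degree at most $s$. Since $z^2E$ is regular,
\begin{equation}\label{deg2}
N,\ NF,\ NF^2\ \text{ are polynomials in $\la$ of degree at most }2.
\end{equation}
The polynomials $N_1,N_2,N_3$ are pairwise coprime. To see this, let $s=\deg N$.
The resultant of the monic polynomials $z^sN_1$ and $z^sN_2$ in $z$ reduces at
$k_2=0$ to that of $z^sN_1$ and $z^s$, which is nonzero.

We next show that $A$ can be taken even. The coefficient of $\theta_3$ in
\eqref{sym} is a regular $2\times2$ matrix, and its determinant is
\[
-f_1f_2=-z^4(k_3-k_2)(k_1-k_3)N_3\Phi,\qquad
\Phi=\frac{A_1A_2A_3}{\bar A_1\bar A_2\bar A_3}.
\]
Hence $N_3\Phi$ is a polynomial in $\la$, and by symmetry so is $N_1\Phi$. By
coprimality $\Phi$ is a polynomial. Changing the signs of all $k_i$, we see that
$1/\Phi$ is a polynomial too, so $\Phi=1$. Thus $\log(A/\bar A)$ is additive in
$k$, and equals $2tk$ for some $t\in\la R_+$. After multiplying $g$ by $e^{-tk}$
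we have $A=\bar A$ and $N=A^2$. There are now two cases.

\smallskip
{\em The case $F=0$.} Here $f_1$ is a component of $\mu_g$, so it is regular.
Then $A_2A_3/A_1$ is a polynomial in $\la$, and so is its square $N_2N_3/N_1$.
Coprimality gives $N=1$, whence $A=1$. It remains to require that $n$ and $f_0$
be regular. By parity, the second condition means that $m$ and $z^2\Sigma(C)$
are regular. So, modulo $S$,
\[
C=\la C'+\la^2C'',\qquad C',C''\in k^5\Rm\bc{k^2}.
\]

{\em The case $F\neq0$.} As $F$ is divisible by $\la$, \eqref{deg2} gives
$NF^2=\la^2q$ with $q\ne0$, and $NF=\la(B+\la q')$, where $q,q',B$ do not depend
on $\la$. The identity $(NF)^2=N\cdot NF^2$ yields $q=B^2$ and
$N=(1+\la q'/B)^2$. Consequently
\[
A=1+\la p,\qquad AF=\la B,
\]
where $B\neq0$ is an odd and $p$ an even power series in $k$. The
$\eta\otimes\eta$ component of $E$ is $-\la^2B^2$. Hence $\nu_g$ is regular
exactly when $c=0$ and $n\in z^2R_-$.

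Put $\eta'=\eta+(p/B)\theta$ and $\rho=C-p/(AB)$. Then $\rho$ is an odd Laurent
series in $k$ over $R_+$, and
\[
\bth=\theta+\la B\eta',\qquad \bet=\eta'+\rho\,\bth .
\]
The first line of \eqref{sym} becomes
\[
\mu_g=z^2\sum_{\rm cyc}(k_3-k_2)\eta'_1\bth_2\bth_3
+\bigl(z^2\Sigma(\rho)+mW\bigr)\bth_1\bth_2\bth_3 .
\]
The cyclic sum, with its factor $z^2$, contains no positive powers of $\la$. The
same must then hold for the $\eta_1\eta_2\eta_3$ component
$\la^3B_1B_2B_3(z^2\Sigma(\rho)+mW)$ of the last term. By parity, $m\in z^3R_-$
and $\la\Sigma(\rho)$ has no positive powers of $\la$. The latter forces
$\Sigma(\rho)=0$, that is, $\rho\in R_+k+R_+k^3$. At $\la=0$ we have
$\rho=-p/B$, so $p/B\in\Rm k+\Rm k^3$. Therefore
\[
g=\lo(\rho)\up(\la B)\lo(p/B),\qquad \lo(\rho)\in S,\quad \lo(p/B)\in L(\Rm),
\]
and we may take $g=\up(\la B)$. The same formulas show that the conditions found
are sufficient for regularity.

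\smallskip
Finally we look for repetitions. An element $h\in L(R_-)$ acts on $E$ through
$h(k)\otimes h(-k)$, so regularity of $E$ is an invariant. It holds in the first
case and fails in the second. By (B), two matrices $g$ and $\tilde g$ give
equivalent bivectors exactly when $\tilde g^{-1}e^{tk}\lo(\rho)g$ is regular for
some element of $S$. Taking determinants shows that $e^{tk}$ is then regular and
can be dropped. In the first case it follows that $C'$ and $C''$ are invariants.
In the second case
\begin{equation}\label{conj}
\up(-\la\tilde B)\lo(\rho)\up(\la B)=
\pmx{1-\la\tilde B\rho&\ \la(B-\tilde B)-\la^2B\tilde B\rho\\ \rho&1+\la B\rho}.
\end{equation}
This matrix is regular if and only if $\rho=z(1/\tilde B-1/B)+O(z^2)$. So the
invariant is $1/B$ modulo $\Rm k+\Rm k^3$. We have proved the following.

\medskip\noindent
(C) {\em Every regular deformation of $\Pi^{0,0}$ is $G(R_-)$-equivalent to
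exactly one of the following regular bivectors $\Pi_g^{m,n}$:}
\begin{itemize}
\item[(I)] $m,n\in R_-$ {\em and} $g=\lo(\la C'+\la^2C'')$, {\em where}
$C',C''\in k^5\Rm\bc{k^2}$;
\item[(II)] $c=0$, $m\in z^3R_-$, $n\in z^2R_-$ {\em and} $g=\up(\la B)$,
{\em where $0\neq B\in k\Rm\bc{k^2}$ and $1/B$ has no terms in $k$ and $k^3$.}
\end{itemize}

\section{Classification of the deformed pencils}\label{glue}

A deformed pencil $Q$ gives the regular deformation $-zQ$ of $\Pi^{0,0}$, and by
(A) its invariants $\beta,\gamma$ are polynomials. We claim that this identifies
the $G(\Rm)$-classes of deformed pencils with those classes in (C) whose
invariants are polynomials.

To prove existence, let $\Pi$ be regular with polynomial invariants. By (A),
$\Pi=-zMP^{\beta,\gamma}$ for some $M\in G(K)$. Write $M=M_-M_+$ as in
\eqref{bir}. Then
\begin{equation}\label{Q}
Q=M_+P^{\beta,\gamma}=-\la M_-^{-1}\Pi
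\end{equation}
is over $R_+$, and $zQ$ is regular. So $Q$ is a deformed pencil in the required
class.

For uniqueness we show that \eqref{bir} also holds in the stabilizer of a
deformed pencil $Q$. Let $Y$ be the lowest term of the logarithm of an element of
$G(K)$ that preserves $Q$. Then $[P_\la,Y]=0$, so by \eqref{H} and \eqref{mir}
\[
\textstyle Y=\bigl([P_\la,H_+]+f_+\int\chi\bigr)
+\bigl([P_\la,H_-]+f_-\int\tilde\chi\bigr),
\]
where $H_+,f_+$ are polynomial in $\la$ and $\la H_-,\la f_-$ are regular. The
fields $[Q,H_\pm]$ are symmetries of $Q$ over $R_\pm$. The field $f_+\int\chi$ is
a symmetry of $P^{\beta,\gamma}$ over $R_+$. The field
\[
\textstyle f_-\int\tilde\chi=-z^3f_-\int\kappa(\hat\theta_y\hat\theta_{yy})
\]
generates matrices $\lo(\rho)$ with $\rho\in z^4R_-k^3$. The corresponding
symmetries $g^{-1}\lo(\rho)g$ of $\Pi_g^{m,n}$ are regular: in case (I) they
equal $\lo(\rho)$, and in case (II) we use \eqref{conj}. Transporting these
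symmetries to $Q$ does not change their lowest terms. Thus the two summands of
$Y$ are the lowest terms of symmetries of $Q$ over $R_+$ and over $R_-$, and the
factorization follows by induction on the degree.

Now let two deformed pencils satisfy $Q'=M_-Q$ with $M_-\in G(R_-)$. Their
invariants coincide, so also $Q'=M_+Q$ with $M_+\in G(R_+)$. Factorize
$M_-^{-1}M_+=T_-T_+$ in the stabilizer of $Q$. Then $M_+T_+^{-1}=M_-T_-$ belongs
to $G(\Rm)$ and maps $Q$ to $Q'$. This proves the claim.

It remains to locate the triangular pencils. These are the $Q$ for which
$Q-P_\la$ lies in the abelian subalgebra $\cF'$ of multivectors depending only on
$u$ and $\theta$. This subalgebra is preserved by $[P_\la,\cdot]$ and by the
change \eqref{hat}. Both cohomology computations above apply to it with $v$ and
$\eta$ omitted, and the first gives the same groups \eqref{H}. For type (I), the
cocycle $\Pi_g^{m,n}+zP^{\beta,\gamma}$ is therefore exact in $\cF'$. So $M_+$
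can be generated by a field from $\cF'$, and \eqref{Q} is triangular. Conversely,
a triangular pencil can be made affine by a field from $\cF'$. Then only the
$\theta\theta\theta$ component of $\mu$ is deformed, so $E$ is regular and the
type is (I).

Translating the conditions on $m$ and $n$ by means of \eqref{mn}, we arrive at
the main result.

\begin{theorem}\label{t1}
Up to Miura transformations, the dispersive deformations of the pencil
\eqref{pi} are in one-to-one correspondence, through \eqref{Q}, with the
following data.
\begin{itemize}
\item[{\rm(I)}] Polynomials $\beta(\la),\gamma(\la)$ of degree at most $4$, and
two series $C',C''\in k^5\Rm\bc{k^2}$.
\item[{\rm(II)}] Only for $c=0$: polynomials $\beta(\la),\gamma(\la)$ with
$\deg\beta\le2$, $\deg\gamma\le1$, and a nonzero series $B\in k\Rm\bc{k^2}$ such
that $1/B$ has no terms in $k$ and $k^3$.
\end{itemize}
A deformation is equivalent to a triangular one if and only if it is of
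type {\rm(I)}.
\end{theorem}

The extensions of \eqref{pi} found in \cite{or,ss} and in \cite{sz} are
$P^{\beta,0}$ with $\beta$ constant and with $\deg\beta\le1$, respectively. They
have $C'=C''=0$, because the reduction to affine form inside $\cF'$ is linear
and preserves the degree.

The second two-field reduction \cite[Example 2]{ss} has the dispersionless pencil
\begin{equation}\label{P2}
\int\bigl(\eta(\la\theta_y-u\theta_x+u_x\theta)+v\theta\theta_x\bigr),
\end{equation}
which we consider on a disc in the half-plane $u>0$. It is \eqref{P} with
$U=u/\la$, $V=v$ and $\eta$ rescaled accordingly, and it degenerates at both
$\la=\infty$ and $\la=0$. We therefore take
\[
R_+=\Rm[\la,z],\qquad R_-=\Rm\bc{z}\times\Rm\bc{\la},\qquad
K=\Rm(\!(z)\!)\times\Rm(\!(\la)\!),
\]
and replace $zR_-$ by $z\Rm\bc{z}\times\Rm\bc{\la}$, which is again a complement
to $R_+$. Section~\ref{fin} applies with the centre of the disc as the base
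point. It shows that every deformation over $R_+$ or $K$ is equivalent to adding
a unique term $\int(\beta\phi+\gamma\psi)$ to \eqref{P2}. Multiplied by $z$, the
result is
\[
\int\bigl(\eta\theta_y+z\,\kappa(\eta\theta\theta_x)+z\beta\,\theta_x\theta_{xx}
+z^2\gamma\,\kappa(\theta\theta_x\theta_{xx})\bigr),
\]
which is affine with $x$ and $y$ interchanged. Near $\la=0$ we use the variables
$(1/u,uv)$ and \eqref{mir}, and obtain the affine bivector
\[
\int\bigl(\eta\theta_x+\la\,\kappa(\eta\theta\theta_y)+\la^2\gamma\,\theta_y\theta_{yy}
+\la^3\beta\,\kappa(\theta\theta_y\theta_{yy})\bigr).
\]
Sections~\ref{aff} and~\ref{reg} apply at each of the two points, with the first
power of the local parameter in place of $z^2$ in \eqref{model} and without the
terms of degree one in $\nu$. The bound in \eqref{deg2} becomes $1$. Since $NF^2$
is divisible by the square of the inverse local parameter, this forces $F=0$.
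Only type (I) survives, with $C''=0$. The gluing argument is unchanged, because
$\int\chi$ is regular at $\infty$ and $\int\tilde\chi$ is regular at $0$.
Requiring the two displayed bivectors to be regular gives the following.

\begin{theorem}\label{t2}
Up to Miura transformations, the dispersive deformations of the pencil
\eqref{P2} are parametrized by the Laurent polynomials
$\beta=\sum_{i=-3}^{1}\beta_i\la^i$ and $\gamma=\sum_{i=-2}^{2}\gamma_i\la^i$ and
by two series from $k^5\Rm\bc{k^2}$. Each of them is equivalent to a triangular
one.
\end{theorem}

\section{Bi-Hamiltonian hierarchies and Lax operators}\label{hier}

As in \cite{ss}, the Hamiltonians are quasi-local \cite{my}. To make this
precise, we expand everything in powers of the fields and represent each term by
its symbol. We allow sums of the $x$-components of the wave vectors in the
denominators. Then $\pr_x$ is invertible on terms of positive order in the
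fields, and the identities below are identities of rational functions.

Let $\varpi_0,\varpi_1$ be the Poisson tensors of a deformation of \eqref{pi},
and put $\varpi=\varpi_0-z\varpi_1$. The field-independent part of $\varpi$ kills
constants. It equals $\pi_0$ up to terms of higher degree or of positive order
in $z$, so it is invertible on terms of positive order in the fields. Fix a
constant $e$. Recursion on the order in the fields gives a unique regular
covector $\Omega=(e,1)^T+\dots$ with $\varpi\Omega=0$.

This covector is a gradient. Indeed, let a prime denote the Fr\'echet derivative,
and set $h=\Omega$ in the Jacobi identity
$\sum_{\rm cyc}\int f\cdot\varpi'[\varpi g]h=0$. Since
$\varpi'[X]\Omega=-\varpi\Omega'X$, we get
\[
\int\varpi f\cdot\Omega'\varpi g=\int\varpi g\cdot\Omega'\varpi f
\]
for arbitrary test covectors $f,g$. As $\varpi$ is invertible on them, $\Omega'$
is symmetric. The homotopy formula now gives $\Omega=\sum_{j\ge-1}z^{j+1}dH_j$,
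where the $H_j$ with $j\ge0$ are at least quadratic in the fields. The equation
$\varpi\Omega=0$ is the bi-Hamiltonian hierarchy
\begin{equation}\label{flows}
\pmx{u\\ v}_{t_j}=\varpi_0\,dH_j=\varpi_1\,dH_{j-1},\qquad j=0,1,2,\dots
\end{equation}
For $0\le i<j$ we have
$\{H_i,H_j\}_0=\{H_i,H_{j-1}\}_1=\{H_{i+1},H_{j-1}\}_0$. By the Lenard--Magri
argument \cite{mag}, these Hamiltonians are in involution and the flows commute.
By uniqueness of $\Omega$, the dispersionless limit of \eqref{flows} is that of
\cite[Example 1]{ss}. There $u_{t_j}=(\pr_x^{-1}\pr_y)^ju_x$ up to nonlinear
terms, so the flows are linearly independent. For \eqref{P2} the construction is
the same, with $\pr_y^{-1}$ in place of $\pr_x^{-1}$ and the fields expanded about
the centre of the disc.

For $\beta=\gamma=0$ the factor $M_+$ in \eqref{Q} can be found in closed form.
In both examples below, $Q$ is obtained from \eqref{P} by the change of variables
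$(U,V)=\bl$, which is a Miura transformation over $R_+$. Let $\bu,\bv$ be the
variables $\hat u,\hat v$ of \eqref{hat} computed from these $U,V$. If
$g^{-1}(\bu,\bv)^T$ is regular in $u,v$, then $-zQ$ is $G(R_-)$-equivalent to
$\Pi_g^{0,0}$. In that case $Q$ is linear in $\la$ and represents the class of
$g$.

\begin{example}\rm
Let $C'$ and $C''$ be odd series in $\pr_y$, and take
\[
\bl=\Bigl(\la+u,\ \ \la^2C''u+\la\bigl(c+C'u-u\,C''u-C''(u^2)\bigr)+v\Bigr).
\]
Then $\bu=u/(1+zu)$ and $\bv=\la^2C''u+\la(C'u-C''(u^2))+O(1)$, so
$\bv-(\la C'+\la^2C'')\bu$ is regular. This gives all pencils of type (I) with
$\beta=\gamma=0$. The substitution does not affect $u$ and $\theta$. We can
therefore also add to either Poisson bivector any constant multiples of the
Gelfand--Fuchs term $\int\theta_x\theta_{xx}$ and of the Godbillon--Vey term
\[
\int(u\,\theta_x\theta_{xx}-u_x\theta\theta_{xx}+u_{xx}\theta\theta_x).
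\]
\end{example}

\begin{example}\rm
Let $c=0$, and let $B\neq0$ be an odd series in $\pr_y$. Take
\[
\bl=(\la a+u,\ v),\qquad a=1+a\,B(av).
\]
The second equation determines $a=1+Bv+\dots$ degree by degree. Put $w=av$ and
$b=1/a=1-Bw$, so that $v=bw$. Then
\[
\bu=\la Bw+\frac{b^2u}{1+zbu},\qquad \bv=w+zuv ,
\]
and $\bu-\la B\bv$ is regular. This gives all pencils of type (II) with
$\beta=\gamma=0$.

The change of variables replaces $\theta$ in \eqref{P} by $\theta+\la\zeta$, where
$\zeta=(b+B\circ w)^{-1}B(a^2\eta)$. Hence $\varpi_1=\pi_1$ is undeformed, while
\[
Q_0=\int\bigl(\eta(a\theta_x-a_x\theta-\zeta_y+u\zeta_x-u_x\zeta)
-v(\theta\zeta_x+\zeta\theta_x)\bigr).
\]
Linearity in $\la$ can also be checked directly. With $\sigma=a^2\eta-w\zeta$ we
have $b\zeta=B\sigma$, and the coefficient of $\la^2$ is $-\int\sigma B\sigma_x$.
It vanishes because $\sigma$ is odd and $B\pr_x$ is symmetric.

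To find the Hamiltonians for $e=0$, note that rescaling $\tilde V$ only
multiplies $P_\la$ by a constant. By uniqueness, the Casimir of $P_\la$ with
linear part $\int v$ is homogeneous of degree one in $\tilde V$. It therefore
equals $z\int\tilde Vs$, where $s=1+O(z)$ solves
$s_x-\tilde Us_y+\tilde U_ys=0$. For our $\bl$ we have $z\tilde V=w+zuv$ and
$\tilde U=zb-z^2b^2u+\dots$. With $r=\pr_x^{-1}w_y$ this gives
\[
s=1+zBr+z^2\pr_x^{-1}\bigl(b\,Br_y-b_yBr+(b^2u)_y\bigr)+\dots
\]
Integrating by parts and using the skew-symmetry of $B$, we obtain
\[
H_{-1}=\int v,\qquad H_0=\int uv,\qquad H_1=\int(bu+Br)(br+w\,Br).
\]
The flows $t_0$ and $t_1$ are the translations in $x$ and $y$. For $B=\pr_y$ the
flow $t_2$ is the system \eqref{new}.
\end{example}

\end{document}
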